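\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\xx}{\mathbf x}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title[The mountain-pass theorem for self-expanders]{A Short Proof of the Mountain-Pass Theorem for Asymptotically Conical Self-Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernstein and Wang showed that between two ordered, strictly stable self-expanders asymptotic to the same cone there lies a third. We give a short proof, valid in all dimensions, that uses neither relative entropy nor sweepouts. The third self-expander is the limit interface of solutions to Allen--Cahn Dirichlet problems on large balls.
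\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
A properly embedded hypersurface $\Sigma\subset\Real^{n+1}$ is called a \emph{self-expander} when its mean curvature vector and the normal part of its position vector are related by
\begin{equation}\label{ExpanderEqn}
\mathbf H_\Sigma=\tfrac12\xx^\perp .
\end{equation}
The equation says that $\sqrt t\,\Sigma$ moves by mean curvature for $t>0$. It is also the Euler--Lagrange equation of the weighted area $\int_\Sigma e^{|\xx|^2/4}\,d\cH^n$.

A cone $\cC$ is \emph{$C^l$-regular} if its link is a closed embedded $C^l$ hypersurface of $\mathbb S^n$. We say that $\Sigma$ is \emph{$C^2$-asymptotic to $\cC$} if $\rho\Sigma\to\cC$ in $C^2_{loc}(\Real^{n+1}\setminus\{\mathbf 0\})$ as $\rho\to0^+$. Choose an open cone bounded by $\cC$, and let $\Omega_-(\Sigma)$ be the open set bounded by $\Sigma$ that is asymptotic to it. We write $\Sigma\preceq\Sigma'$ for $\Omega_-(\Sigma)\subseteq\Omega_-(\Sigma')$.

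Our purpose is to reprove the following theorem of Bernstein and Wang \cite[Theorem 1.1]{BW}.

\begin{thm}\label{MainThm}
Let $n\geq2$ and let $\cC\subset\Real^{n+1}$ be a $C^3$-regular cone. Let $\Gamma_-\preceq\Gamma_+$ be two distinct strictly stable self-expanders, possibly disconnected, that are $C^2$-asymptotic to $\cC$. Then there is a self-expander $\Gamma_0\neq\Gamma_\pm$, smooth outside a closed set of Hausdorff dimension at most $n-7$, that is $C^2$-asymptotic to $\cC$ and satisfies $\Gamma_-\preceq\Gamma_0\preceq\Gamma_+$.
\end{thm}

For $n\leq6$ the singular set is empty. The proof below uses only that $\cC$ is $C^2$-regular.

\subsection{Overview of the proof of Theorem \ref{MainThm}}
For compact minimal hypersurfaces with fixed boundary, mountain-pass theorems are due to De Lellis--Ramic \cite{DR} and Montezuma \cite{Mon}. The weighted area of an asymptotically conical hypersurface is infinite, so Bernstein and Wang rebuilt the min-max theory for a renormalized area, the relative expander entropy of \cite{BWEnt}. This requires new function spaces, a pull-tight procedure along noncompact vector fields, the construction of a sweepout and a lower bound for the width. Yao \cite{Yao} proved an analogous theorem in hyperbolic space. We know of no other proof of Theorem \ref{MainThm}.

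We instead exhaust $\Real^{n+1}$ by balls. As is pointed out in \cite{BW}, the obstacle to such an approach is that the limit might be $\Gamma_-$ or $\Gamma_+$. We overcome it by using the ordering in place of the energy. There are three steps.

First, each of $\Gamma_\pm$ has a neighborhood \emph{of uniform width} foliated by barriers. Since $\Gamma_-$ and $\Gamma_+$ approach each other at infinity, a hypersurface trapped between them can leave these neighborhoods only within a fixed compact set.

Second, on each large ball the barriers give sub- and supersolutions of the Allen--Cahn equation. We minimize the energy among those functions that a monotone iteration draws to neither $\Gamma_-$ nor $\Gamma_+$. The minimizer is a solution of Morse index at most one whose interface leaves both neighborhoods. By the first step, this property survives in the limit.

Third, a Pohozaev identity bounds the area of the interface by that of the cone, using only the boundary values. This gives compactness, multiplicity one and the asymptotics. The critical value is never estimated.

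The one deep result that we quote is the interior regularity of Allen--Cahn limit interfaces, Theorem \ref{LimitThm}. It is a local statement with no existence content, and it plays the part that the regularity theory of \cite{DT} plays in \cite{BW}. No result of \cite{BW} or \cite{BWEnt} is used.

Several ideas are borrowed. The Allen--Cahn approach to min-max is due to Guaraco \cite{Gua}. It was used on noncompact manifolds by Dey \cite{Dey}, and between strictly stable solutions by Bellettini \cite{Bel}. Allen--Cahn barriers near strictly stable minimal hypersurfaces appear in Guaraco--Marques--Neves \cite{GMN}. Proposition \ref{ThreeProp} is a form of Amann's three-solutions theorem \cite{Ama}. For variational versions see Hofer \cite{Hof} and Li--Wang \cite{LW}, and for critical points on the boundary of a basin of attraction see Liu--Sun \cite{LS}. The idea of comparing a foliation near $\Gamma_\pm$ with the gap between $\Gamma_-$ and $\Gamma_+$ comes from \cite{BW}, where both have Gaussian decay. Sharper forms of Lemma \ref{ThinLem} are in \cite{BWEnt}, and results close to Proposition \ref{AsympProp} are in \cite{Ding} and \cite[Section 3.1]{BWCpt}.

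\subsection{Organization}
Section \ref{PrelimSec} contains the notation and the results that we quote. The foliations are built in Section \ref{FolSec}, and the three-solutions theorem is proved in Section \ref{ThreeSec}. In Section \ref{BallSec} we combine the two and derive the area bound. Section \ref{AsympSec} shows that this bound determines the behavior at infinity, and Section \ref{ProofSec} finishes the proof.

\section{Preliminaries}\label{PrelimSec}

\subsection{Basic notions}
Let $B_\rho$ be the open Euclidean ball about the origin, let $D$ be the Euclidean derivative, and set
$$
r=|\xx|,\qquad w=e^{r^2/4},\qquad \lambda=w^{1/n},\qquad g=\lambda^2g_{\Real^{n+1}}.
$$
Boundaries of open sets carry the outward normal $\nn$. The \emph{expander mean curvature} of a hypersurface $\Sigma$ is $H^E=\Div_\Sigma\nn+\frac12\xx\cdot\nn$. Its mean curvature in the metric $g$ is $H^E/\lambda$, so self-expanders are the $g$-minimal hypersurfaces.

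On a self-expander $\Sigma$ put $\mathscr L=\Delta_\Sigma+\frac{\xx}2\cdot\nabla_\Sigma$ and $L=\mathscr L+|A|^2-\frac12$. By \eqref{ExpanderEqn}, an ambient function $F$ satisfies
\begin{equation}\label{DriftEqn}
\mathscr LF=\tr_\Sigma D^2F+\tfrac12\xx\cdot DF.
\end{equation}
The first variation of $H^E$ in the direction $f\nn$ is $-Lf$. If $k_i$ are the principal curvatures of $\Sigma$, then the parallel hypersurface at signed distance $s$ has
\begin{equation}\label{ParallelEqn}
H^E=s\Big(\frac12-\sum_i\frac{k_i^2}{1+sk_i}\Big).
\end{equation}
As in \cite{BW}, $\Sigma$ is \emph{strictly stable} if the bottom of the spectrum of $-L$ is positive. That is, for some $c>0$ and all $\psi\in C_c^\infty(\Sigma)$,
\begin{equation}\label{StableEqn}
Q(\psi):=\int_\Sigma\Big(|\nabla_\Sigma\psi|^2+\big(\tfrac12-|A|^2\big)\psi^2\Big)w\,d\cH^n\geq c\int_\Sigma\psi^2w\,d\cH^n.
\end{equation}

\subsection{Conventions}
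Throughout, $\cC$ and $\Gamma_\pm$ are as in Theorem \ref{MainThm}, and
$$
\tilde\Omega=\overline{\Omega_-(\Gamma_+)}\setminus\Omega_-(\Gamma_-),\qquad \Theta=\cH^n(\cC\cap B_1).
$$
The $C^2$-asymptotics imply that $\Gamma_\pm$ have tubular neighborhoods of uniform width, and that $|A|=O(1/r)$ on them. By \eqref{ExpanderEqn}, also $|\xx^\perp|=O(1/r)$.

\subsection{The Allen--Cahn equation}
Let $W(t)=\frac12(1-t^2)^2$ and $\beta=1/\sqrt3$. Then $W''(t)<0$ exactly when $|t|<\beta$. With $\nabla$, $\Delta$ and the volume $dv$ taken in the metric $g$, define
\begin{gather*}
N_\eps(u)=-\eps^2\Delta u+W'(u),\\
e_\eps(u)=\frac\eps2|\nabla u|^2+\frac{W(u)}\eps,\qquad \xi_\eps(u)=\frac\eps2|\nabla u|^2-\frac{W(u)}\eps.
\end{gather*}
The solutions of $N_\eps(u)=0$ are the critical points of the energy $E_\eps(u)=\int e_\eps(u)\,dv$. The \emph{index} of a solution on a ball is the number of negative Dirichlet eigenvalues of $-\eps^2\Delta+W''(u)$. It does not increase when the ball shrinks. The one-dimensional solution $\tanh(t/\eps)$ has energy $\int_\Real\sech^4=\frac43$.

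\begin{thm}[Hutchinson--Tonegawa, Tonegawa--Wickramasekera, Guaraco]\label{LimitThm}
Let $\eps_j\to0$, and let $u_j\colon B_\rho\to(-1,1)$ solve $N_{\eps_j}(u_j)=0$ with uniformly bounded energy and index at most one. After passing to a subsequence, there is a $g$-stationary integral $n$-varifold $V$ in $B_\rho$ with the following properties:
\begin{enumerate}
\item $\frac34e_{\eps_j}(u_j)\,dv$ converges to the weight $\|V\|_g$, and $\xi_{\eps_j}(u_j)\to0$ in $L^1_{loc}(B_\rho)$;
\item $B_\rho\setminus\spt V$ is the largest open set on which $|u_j|\to1$ locally uniformly, and on each of its components $u_j\to1$ or $u_j\to-1$;
\item $\spt V$ is a smooth embedded hypersurface outside a closed set of Hausdorff dimension at most $n-7$.
\end{enumerate}
\end{thm}

Items (1) and (2) are from \cite[Theorem 1 and Section 4]{HT}; see \cite[Appendix B]{Gua} for Riemannian metrics. Item (3) is \cite[Theorem A]{Gua}, which rests on \cite{TW,Wic}. Its proof is local, and the local statement is recorded in \cite[Theorem 2.1]{Dey}.

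\subsection{Classical tools}
Besides linear elliptic estimates \cite{GT}, we use the monotonicity formula, the constancy theorem and the following form of Allard's theorems \cite{Sim}. Integral varifolds with locally uniformly bounded mass and mean curvature subconverge to an integral varifold. If the limit is a hyperplane of multiplicity one, then they converge to it locally as multiplicity-one $C^{1,\alpha}$ graphs.

We also use Huisken's monotonicity formula \cite{Hui}, \cite[Chapter 3]{Ton}. Let $\Phi_\tau(\xx)=(4\pi\tau)^{-n/2}e^{-|\xx|^2/4\tau}$. If $\mu_t$ is an integral Brakke flow with $\mu_t(B_\rho)\leq C(1+\rho)^n$, then $\int\Phi_{t_0-t}(\xx-p)\,d\mu_t$ is nonincreasing in $t<t_0$ for every $p$.

\section{Expander mean convex foliations of uniform width}\label{FolSec}
Strict stability is used only in this section, whose goal is the following.

\begin{prop}\label{FolProp}
There are open sets $U^\pm_t$, $t\in[-3,3]$, with $U_0^\pm=\Omega_-(\Gamma_\pm)$, whose boundaries smoothly foliate a neighborhood of $\Gamma_\pm$, such that:
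\begin{enumerate}
\item $\overline{U_s^\pm}\subset U_t^\pm$ for $s<t$;
\item for $t\neq0$, the expander mean curvature of $\partial U_t^\pm$ is nowhere zero and has the sign of $t$;
\item $\overline{U_s^+}\setminus U_t^-$ is compact for $s<t$;
\item $U_{-3}^+\setminus\overline{U_3^-}$ is nonempty.
\end{enumerate}
\end{prop}

We first show that $\tilde\Omega$ is thin at infinity.

\begin{lem}\label{ThinLem}
On $\tilde\Omega$ one has $\dist(\cdot,\Gamma_-)=O(r^{-4})$ as $r\to\infty$.
\end{lem}

\begin{proof}
Outside a compact set, $\Gamma_+$ is a normal graph over $\Gamma_-$, and $\tilde\Omega$ is the union of the normal segments joining them. So it suffices to estimate on $\Gamma_+$ the Euclidean signed distance $h$ to $\Gamma_-$, which we take to be negative in $\Omega_-(\Gamma_-)$.

Along the flow of $\nabla_{\Gamma_\pm}r/|\nabla_{\Gamma_\pm}r|^2$, the point $\xx/r\in\mathbb S^n$ moves with speed $O(|\xx^\perp|/r^2)=O(r^{-3})$. Thus both $\Gamma_\pm\cap\partial B_r$ lie within Hausdorff distance $O(1/r)$ of $\cC\cap\partial B_r$. In particular, $h\to0$ at infinity on $\Gamma_+$.

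Choose $\rho>8$ so large that on $\Gamma_+\setminus B_\rho$
$$
0\leq h\leq1,\qquad |D^2h|\leq1,\qquad \tr D^2h+\tfrac12\xx\cdot Dh\geq\tfrac14h,\qquad \mathscr Lr^{-4}<0.
$$
The third inequality comes from \eqref{ParallelEqn}, as its left side is $H^E$ of a level set of $h$. The fourth holds because $\mathscr Lr^{-4}=-2r^{-4}+O(r^{-6})$ by \eqref{DriftEqn}. Since $D^2h(Dh,\cdot)=0$, the normal $\nn$ of $\Gamma_+$ satisfies $|D^2h(\nn,\nn)|\leq1-(\nn\cdot Dh)^2=|\nabla_{\Gamma_+}h|^2$. Hence \eqref{DriftEqn} gives
$$
\mathscr Lh\geq\tfrac14h-|\nabla_{\Gamma_+}h|^2.
$$
If $h-\rho^4r^{-4}$ were positive somewhere on $\Gamma_+\setminus B_\rho$, it would have a positive interior maximum. At that point $|\nabla_{\Gamma_+}h|\leq4\rho^4r^{-5}<4h/r$, so $\mathscr L(h-\rho^4r^{-4})>0$. This is impossible at a maximum.
\end{proof}

Next we find the speed with which to push $\Gamma_\pm$.

\begin{lem}\label{SpeedLem}
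On each of $\Gamma_\pm$ there is a smooth function $f\geq1$, equal to $1$ outside a compact set, with $Lf<0$.
\end{lem}

\begin{proof}
Let $\Gamma$ be $\Gamma_-$ or $\Gamma_+$, and choose $\chi\in C_c^\infty(\Gamma)$ with $\chi\geq\max\{0,|A|^2-\frac14\}$. By \eqref{StableEqn} and the boundedness of $|A|$, the form $Q$ is coercive on the completion of $C_c^\infty(\Gamma)$ in the weighted $H^1$ norm. So $Q(\psi)-2\int\chi\psi w$ has a unique minimizer $\psi$ there. It is smooth and solves $L\psi=-\chi$. It is nonnegative because $|\psi|$ is also a minimizer.

Consider a ball of radius $1/r$ about a distant point of $\Gamma$. On it $w$ varies by a bounded factor, and dilation by $r$ turns $L\psi=0$ into a uniformly elliptic equation with bounded coefficients. As $\int\psi^2w<\infty$, interior estimates give
$$
|\psi|+r^{-1}|\nabla_\Gamma\psi|\leq Cr^{n/2}e^{-r^2/8}.
$$
Let $\eta=\eta_0(r/\rho)$, where $\eta_0\geq0$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{DriftEqn}, $|\nabla_\Gamma\eta|+|\mathscr L\eta|$ is bounded independently of $\rho\geq1$. Therefore, as $\rho\to\infty$,
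$$
L(1+\eta\psi)=|A|^2-\tfrac12-\chi+2\nabla_\Gamma\eta\cdot\nabla_\Gamma\psi+\psi\mathscr L\eta\leq-\tfrac14+o(1).
$$
Take $f=1+\eta\psi$ with $\rho$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FolProp}]
For small $c>0$, obtain $U_t^\pm$ by moving the boundary of $\Omega_-(\Gamma_\pm)$ to the normal graph of $ctf$, where $f$ is given by Lemma \ref{SpeedLem}. Item (1) is clear. Outside a compact set independent of $c$, this graph is the parallel hypersurface at signed distance $ct$. There Item (2) follows from \eqref{ParallelEqn}, and Lemma \ref{ThinLem} yields Item (3). On the compact set $H^E=-ct\,Lf+O(c^2t^2)$, so Item (2) holds there too when $c$ is small. Finally, $U_0^+\setminus\overline{U_0^-}$ is nonempty because $\Gamma_-\neq\Gamma_+$. This gives Item (4) for small $c$.
\end{proof}

\section{A three-solutions theorem with an index bound}\label{ThreeSec}
In this section $M=\bar B_R$ and $\eps>0$ are fixed. We produce a solution that lies neither below a given supersolution $b_-$ nor above a given subsolution $a_+$.

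\begin{prop}\label{ThreeProp}
Suppose $\varphi,a_-,a_+,b_-,b_+\in C^\infty(M)$ satisfy:
\begin{enumerate}
\item $N_\eps(a_\pm)<0<N_\eps(b_\pm)$ on $M$, and $a_\pm<\varphi<b_\pm$ on $\partial M$;
\item $a_-<b_-$, $a_+<b_+$ and $a_-<b_+$ on $M$, while $a_+>b_-$ at some point.
\end{enumerate}
Then there is a solution of $N_\eps(u)=0$, of index at most one, with $u=\varphi$ on $\partial M$ and $a_-<u<b_+$ on $M$. Moreover, there are points $p,q\in B_R$ with
\begin{equation}\label{WitnessEqn}
b_-(p)<\beta,\quad u(p)>-\beta,\qquad a_+(q)>-\beta,\quad u(q)<\beta.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: A monotone iteration.}
Give the convex set
$$
I=\{v\in C^1(M)\colon a_-\leq v\leq b_+,\ v=\varphi\text{ on }\partial M\}
$$
the $C^1$ topology. Fix $K>\max|W''|$, the maximum taken over a compact interval containing the ranges of $a_\pm$ and $b_\pm$. For $v\in I$ define $Tv$ by
$$
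(-\eps^2\Delta+K)Tv=Kv-W'(v),\qquad Tv=\varphi\text{ on }\partial M.
$$
The right side is increasing in $v$. So the maximum principle and hypothesis (1) give
\begin{equation}\label{OrderEqn}
v\leq v'\Rightarrow Tv\leq Tv',\qquad v\leq b_\pm\Rightarrow Tv<b_\pm,\qquad v\geq a_\pm\Rightarrow Tv>a_\pm,
\end{equation}
where each inequality is meant on all of $M$. In particular $T(I)\subset I$. By the $W^{2,p}$ estimates, $T$ is continuous and $T(I)$ has compact closure in $I$.

Testing the equation with $z=Tv-v$ gives $\eps^2\int\langle\nabla Tv,\nabla z\rangle=-\int(Kz+W'(v))z$. Since $W(Tv)-W(v)\leq W'(v)z+\frac K2z^2$, it follows that
\begin{equation}\label{DescentEqn}
E_\eps(Tv)\leq E_\eps(v)-\frac K{2\eps}\int_M(Tv-v)^2.
\end{equation}

\textbf{Step 2: Minimization between the two basins.}
Let
\begin{align*}
I_-&=\{v\in I\colon T^kv<b_-\text{ for some }k\geq0\},\\
I_+&=\{v\in I\colon T^kv>a_+\text{ for some }k\geq0\}.
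\end{align*}
Both sets are open in $I$. They are disjoint, since by \eqref{OrderEqn} a common element would satisfy $a_+<T^kv<b_-$ for large $k$. They are nonempty: if $0\leq\eta\leq1$ equals $1$ on $\partial M$ and is supported close enough to it, then $\eta\varphi+(1-\eta)a_-\in I_-$ and $\eta\varphi+(1-\eta)b_+\in I_+$.

As $I$ is connected, the closed set $S=I\setminus(I_-\cup I_+)$ is nonempty. Clearly $T(S)\subset S$. If $v_j$ is a minimizing sequence for $E_\eps$ on $S$, then so is $Tv_j$, and the latter subconverges to a minimizer $u\in S$. Since $Tu\in S$, \eqref{DescentEqn} forces $Tu=u$. Thus $u$ is a smooth solution, and $a_-<u<b_+$ by \eqref{OrderEqn}.

\textbf{Step 3: The index.}
Suppose that the first two Dirichlet eigenfunctions, $\psi_1\geq0$ and $\psi_2$, of $-\eps^2\Delta+W''(u)$ both have negative eigenvalues. For small $\delta>0$ the circle
$$
\{u+\delta(\psi_1\cos\theta+\psi_2\sin\theta)\colon\theta\in\Real\}
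$$
lies in $I$, and $E_\eps<E_\eps(u)$ on it. It therefore misses $S$ and, being connected, lies entirely in $I_-$ or entirely in $I_+$. In the first case $u=T^ku\leq T^k(u+\delta\psi_1)<b_-$ for some $k$. In the second, $u\geq T^k(u-\delta\psi_1)>a_+$ for some $k$. Both contradict $u\in S$.

\textbf{Step 4: The two points.}
As $u\notin I_-$, the function $u-b_-$ has a nonnegative maximum, necessarily at an interior point $p$. There
$$
W'(u)=\eps^2\Delta u\leq\eps^2\Delta b_-<W'(b_-).
$$
So $W''$ is negative somewhere in $[b_-(p),u(p)]$, which gives the first half of \eqref{WitnessEqn}. The second half follows in the same way at a minimum point $q$ of $u-a_+$.
\end{proof}

\section{Phase transitions on large balls}\label{BallSec}
We now apply Proposition \ref{ThreeProp} to barriers built on the leaves of Proposition \ref{FolProp}. The sets
$$
K_-=\overline{U_1^+}\setminus U_2^-,\qquad K_+=\overline{U_{-2}^+}\setminus U_{-1}^-
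$$
are compact. Note that $K_-$ is disjoint from $\overline{U_0^-}$ and that $K_+\subset U_0^+$.

\begin{prop}\label{BallProp}
For each large $R$ there are $\eps\in(0,1/R)$ and a solution $u\colon\bar B_R\to(-1,1)$ of $N_\eps(u)=0$, of index at most one, such that:
\begin{enumerate}
\item $u>1-1/R$ on $B_R\cap U^-_{-2/R}$, and $u<-1+1/R$ on $B_R\setminus U^+_{2/R}$;
\item $u>-\beta$ at some point of $K_-$, and $u<\beta$ at some point of $K_+$;
\item $\frac34\int_{B_\rho}w^{-1}e_\eps(u)\,dv\leq(\Theta+\delta_R)\rho^n$ for $1\leq\rho\leq R-1$, where $\delta_R\to0$ as $R\to\infty$.
\end{enumerate}
\end{prop}

For each open set $U$ with smooth boundary, fix a smooth function $d_U$ that is positive in $U$, negative outside $\overline U$, and equal to the signed $g$-distance to $\partial U$ near $\partial U$. Put
$$
v[U]=\tanh(d_U/\eps).
$$
We need two lemmas. The first provides the barriers.

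\begin{lem}\label{BarrierLem}
Fix a compact set $Y$ and open sets $U,U'$ with smooth boundaries. For all small $\eps$, the following hold on $Y$:
\begin{enumerate}
\item If $H^E>0$ on $\partial U$, then $N_\eps(v[U]+\eps^2)>0$. If $H^E<0$ on $\partial U$, then $N_\eps(v[U]-\eps^2)<0$.
\item If $\overline U\cap Y\subset U'$, then $v[U]<v[U']+\eps^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $d=d_U$ and $v=v[U]$. From $W'(v)=-2v(1-v^2)$ and $W''(v)=4-6(1-v^2)$ one computes
$$
N_\eps(v+\eps^2)=(1-v^2)\big(-\eps\Delta d+2v(|\nabla d|^2-1)-6\eps^2\big)+4\eps^2+O(\eps^4).
$$
If $H^E>0$, there is a $c>0$ such that $|\nabla d|=1$ and $-\Delta d\geq c$ on $Y\cap\{|d|\leq c\}$. There the first term is positive for small $\eps$. On the rest of $Y$ it is $O(e^{-2c/\eps})$. This proves the first claim of Item (1), and the second follows by passing to the complement of $\overline U$.

In Item (2), compactness gives $\max\{-d_U,d_{U'}\}\geq c>0$ on $Y$. Hence $v[U]-v[U']\leq2e^{-2c/\eps}$.
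\end{proof}

The second lemma bounds the area of the interface in terms of the boundary values alone.

\begin{lem}\label{AreaLem}
Let $R$ be large. For small $\eps$, let $u_\eps\colon\bar B_R\to(-1,1)$ be any solution of $N_\eps(u_\eps)=0$ of index at most one with $u_\eps=v[U_0^-]$ on $\partial B_R$. Then
$$
\limsup_{\eps\to0}\ \sup_{1\leq\rho\leq R-1}\ \frac3{4\rho^n}\int_{B_\rho}w^{-1}e_\eps(u_\eps)\,dv\leq\Theta+o(1),
$$
where $o(1)$ depends only on $R$ and tends to $0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Write $u,e,\xi$ for $u_\eps,e_\eps(u_\eps),\xi_\eps(u_\eps)$, and take all inner products in $g$. The energy of the boundary values is
$$
\mathcal E_\eps=\int_{\partial B_R}\frac\eps2|\nabla^\top u|^2+\frac{W(u)}\eps=\int_{\partial B_R}\frac{1+|\nabla^\top d|^2}{2\eps}\sech^4\Big(\frac d\eps\Big),\qquad d=d_{U_0^-}.
$$
As $R\to\infty$, the angle between $\Gamma_-$ and $\partial B_R$ tends uniformly to $\pi/2$, and the Euclidean measure of $\Gamma_-\cap\partial B_R$ is $(1+o(1))n\Theta R^{n-1}$. So the coarea formula gives
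\begin{equation}\label{BdryEqn}
\lim_{\eps\to0}R\lambda(R)\,\mathcal E_\eps=(1+o(1))\,\tfrac43\,n\Theta R^nw(R).
\end{equation}

For any Lipschitz vector field $X$, the equation $N_\eps(u)=0$ implies
\begin{equation}\label{StressEqn}
\Div\big(eX-\eps\langle X,\nabla u\rangle\nabla u\big)=e\Div X-\eps\langle\nabla_{\nabla u}X,\nabla u\rangle.
\end{equation}
Take $X=\phi(r)\xx$ with $\phi\geq0$ nonincreasing. The field $\xx$ is conformal, with $\langle\nabla_Z\xx,Z\rangle=\kappa|Z|^2$ for $\kappa=1+\frac{r^2}{2n}$. Hence
$$
\Div X=(n+1)\kappa\phi+r\phi',\qquad \eps\langle\nabla_{\nabla u}X,\nabla u\rangle\leq\kappa\phi\,\eps|\nabla u|^2=\kappa\phi\,(e+\xi).
$$
On $\partial B_R$ the field $X$ is normal, of length $\phi(R)R\lambda(R)$. Integrate \eqref{StressEqn} and discard the boundary term $-\frac\eps2|X|(\partial_\nu u)^2\leq0$. This yields
\begin{equation}\label{PohozaevEqn}
\int_{B_R}\big((n\kappa\phi+r\phi')e-\kappa\phi\,\xi\big)\,dv\leq\phi(R)R\lambda(R)\,\mathcal E_\eps.
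\end{equation}
Wherever $\phi$ is constant, the integrand is at least $(n-1)\phi e\geq0$, because $\xi\leq e$.

First take $\phi=1$. As $n\geq2$, the energy of $u_\eps$ stays bounded as $\eps\to0$. So $\xi\to0$ in $L^1_{loc}(B_R)$ by Theorem \ref{LimitThm}.

Next let $R'=R-R^{-2}$. Take $\phi=\max\{r,\rho\}^{-n}w^{-1}$ for $r\leq R'$, and take $\phi$ constant for $r\geq R'$. Then $n\kappa\phi+r\phi'$ equals $n\rho^{-n}w^{-1}$ on $B_\rho$ and vanishes on $B_{R'}\setminus B_\rho$. Since $\phi\leq1$, \eqref{PohozaevEqn} gives
$$
\frac n{\rho^n}\int_{B_\rho}w^{-1}e\,dv\leq\frac{R\lambda(R)\,\mathcal E_\eps}{(R')^nw(R')}+\int_{B_{R'}}\kappa|\xi|\,dv.
$$
The right side does not depend on $\rho$. Let $\eps\to0$, and use \eqref{BdryEqn} together with $R^nw(R)=(1+o(1))(R')^nw(R')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{BallProp}]
By Items (3) and (4) of Proposition \ref{FolProp}, for large $R$ we have $\overline{U^+_{-3}}\cap\partial B_R\subset U_0^-$, and $B_R$ contains a point of $U^+_{-3}\setminus\overline{U_3^-}$. Fix such an $R$ and set $\varphi=v[U_0^-]$ and
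\begin{align*}
a_-&=v[U^-_{-1/R}]-\eps^2,& b_-&=v[U^-_3]+\eps^2,\\
a_+&=v[U^+_{-3}]-\eps^2,& b_+&=v[U^+_{1/R}]+\eps^2.
\end{align*}
For small $\eps$ the hypotheses of Proposition \ref{ThreeProp} hold. Indeed, the signs of $N_\eps$ come from Item (1) of Lemma \ref{BarrierLem}. The required orderings come from Item (2) of that lemma and the inclusions
$$
\overline{U^-_{-1/R}}\subset U_0^-,\qquad \overline{U_0^-}\subset U_3^-\cap U^+_{1/R},\qquad \overline{U^+_{-3}}\subset U^+_{1/R},\qquad \overline{U^+_{-3}}\cap\partial B_R\subset U_0^-.
$$
At a point of $U^+_{-3}\setminus\overline{U_3^-}$ we have $a_+\to1$ and $b_-\to-1$ as $\eps\to0$, so $a_+>b_-$ there.

Let $u,p,q$ be given by Proposition \ref{ThreeProp}. As $|\varphi|<1$, the maximum principle gives $|u|<1$. For small $\eps$, Item (1) follows from $a_-<u<b_+$, and Item (3) follows from Lemma \ref{AreaLem}.

Also for small $\eps$, we have $b_->\beta$ on $B_R\cap U_2^-$ and $a_+<-\beta$ on $B_R\setminus U^+_{-2}$. So \eqref{WitnessEqn} shows that $p\notin U_2^-$ and $q\in U^+_{-2}$. Together with Item (1), it also shows that $p\in U_1^+$ and $q\notin U^-_{-1}$. Thus $p\in K_-$ and $q\in K_+$, which is Item (2).
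\end{proof}

\section{Asymptotic structure of trapped self-expanders}\label{AsympSec}
In this section we show that a trapped self-expander with no more area than the cone has the required behavior at infinity.

\begin{prop}\label{AsympProp}
Let $V$ be a $g$-stationary integral $n$-varifold in $\Real^{n+1}$ whose support $\Gamma$ lies in $\tilde\Omega$ and is smooth outside a closed set of dimension at most $n-7$. Suppose that its Euclidean weight $\mu=w^{-1}\|V\|_g$ satisfies $\mu(B_\rho)\leq\Theta\rho^n$ for $\rho\geq1$. Let $U$ be a union of components of $\Real^{n+1}\setminus\Gamma$ with $U_0^-\subseteq U\subseteq U_0^+$. Then $V$ has multiplicity one, $\Gamma$ is $C^2$-asymptotic to $\cC$, and $\Gamma=\partial U$.
\end{prop}

\begin{proof}
We work in the Euclidean metric, where $V$ has generalized mean curvature $\mathbf H=\frac12\xx^\perp$. Since $\partial U\subseteq\Gamma$, the perimeter measure of $U$ is at most $\mu$.

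\textbf{Step 1: A Gaussian density bound.}
Let $\mu_t$ be the weight of the dilation of $V$ by $\sqrt t$. The first variation formula for the field $\zeta\xx$ gives
$$
\frac d{dt}\int\zeta\,d\mu_t=\int\big(D\zeta\cdot\mathbf H-\zeta|\mathbf H|^2\big)\,d\mu_t
$$
for test functions $\zeta$. So $\mu_t$ is a Brakke flow, and $\mu_t(B_\rho)\leq\Theta\rho^n$ for $\rho\geq\sqrt t$.

As $t\to0$, the sets $\sqrt t\,U$ converge in $L^1_{loc}$ to the open cone bounded by $\cC$. By lower semicontinuity of perimeter, any subsequential limit of $\mu_t$ is at least $\cH^n\lfloor\cC$. It gives each $B_\rho$ mass at most $\Theta\rho^n=\cH^n(\cC\cap B_\rho)$, so it equals $\cH^n\lfloor\cC$. Huisken's formula now yields, for all $p$ and all $\tau>0$,
\begin{equation}\label{GaussEqn}
\int\Phi_\tau(\xx-p)\,d\mu\leq\int_\cC\Phi_{1+\tau}(\xx-p)\,d\cH^n.
\end{equation}
The cone has bounded area ratios and flattens at infinity. So the right side is at most $1+o(1)$ as $|p|\to\infty$, uniformly for $\tau\leq1$.

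\textbf{Step 2: The ends.}
Let $p_j\in\Gamma_-$ with $r_j=|p_j|\to\infty$, and rescale by $\mathbf y=r_j(\xx-p_j)$. Along a subsequence, the images of $\Gamma_-$ converge to a hyperplane $P$ containing $\mathbf e=\lim p_j/r_j$. By Lemma \ref{ThinLem}, the images of $\tilde\Omega$ collapse to $P$, and those of $U$ converge to a half-space.

The images $V_j$ of $V$ have the locally bounded mean curvature $\frac12(p_j/r_j+\mathbf y/r_j^2)^\perp$. By \eqref{GaussEqn} with $\tau=r_j^{-2}$, they satisfy $\limsup\int\Phi_1\,d\|V_j\|\leq1$. Hence they subconverge to an integral varifold supported in $P$, with mean curvature $\frac12\mathbf e^\perp=0$. By the constancy theorem the limit is $P$ with a constant multiplicity $m$. The Gaussian bound gives $m\leq1$, and lower semicontinuity of perimeter gives $m\geq1$. By Allard's theorem and Schauder estimates, the $V_j$ converge to $P$ smoothly with multiplicity one.

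Consequently, near any distant $p\in\Gamma_-$ and after rescaling by $r=|p|$, both $\Gamma$ and $\Gamma_-$ are graphs over a unit ball of $T_p\Gamma_-$ with uniformly bounded $C^3$ norms. The two functions solve the same quasilinear equation, so their difference solves a linear one. This difference is $O(r^{-3})$ by Lemma \ref{ThinLem}, and hence $O(r^{-3})$ in $C^2$ on a smaller ball by Schauder estimates.

Undoing the scaling, we see that outside a compact set $\Gamma$ is a single graph over $\Gamma_-$. At corresponding points, the positions, tangent planes and second fundamental forms differ by $O(r^{-4})$, $O(r^{-3})$ and $O(r^{-2})$, respectively. Thus $\Gamma$ is $C^2$-asymptotic to $\cC$. On these ends the multiplicity is one and, since $U_0^-\subseteq U\subseteq U_0^+$, exactly one side of $\Gamma$ lies in $U$.

\textbf{Step 3: The compact part.}
The multiplicity, and the number of sides of $\Gamma$ that lie in $U$, are locally constant on the regular part of $\Gamma$. As the regular part is dense in $\Gamma$, it remains to show that it has no bounded component $\Sigma$.

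Suppose it has one. The singular set is $\cH^{n-1}$-null, and the monotonicity formula bounds the area ratios of $\mu$ locally. Covering $\overline\Sigma\setminus\Sigma$ by small balls therefore gives cutoffs $\eta_k\in C_c^\infty(\Sigma)$ with $0\leq\eta_k\leq1$, $\eta_k\to1$ pointwise and $\int_\Sigma|\nabla_\Sigma\eta_k|\to0$. The divergence theorem for $\eta_k\xx$ gives
$$
\int_\Sigma\eta_k\big(n+\tfrac12|\xx^\perp|^2\big)=-\int_\Sigma\xx\cdot\nabla_\Sigma\eta_k\to0,
$$
which is absurd.
\end{proof}

\section{Proof of the main result}\label{ProofSec}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $R_j\to\infty$, and let $\eps_j\to0$ and $u_j$ be given by Proposition \ref{BallProp}. By Item (3) of that proposition, the energies are uniformly bounded on each fixed ball. Theorem \ref{LimitThm} and a diagonal argument give a $g$-stationary integral varifold $V$ in $\Real^{n+1}$. Its support $\Gamma_0$ is smooth outside a closed set of dimension at most $n-7$, and its Euclidean weight satisfies $\mu(B_\rho)\leq\Theta\rho^n$ for $\rho\geq1$. Let $U$ be the union of those components of $\Real^{n+1}\setminus\Gamma_0$ on which $u_j\to1$.

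By Item (1) of Proposition \ref{BallProp}, $u_j\to1$ locally uniformly in $U_0^-$, and $u_j\to-1$ locally uniformly outside $\overline{U_0^+}$. Hence $\Gamma_0\subseteq\tilde\Omega$ and $U_0^-\subseteq U\subseteq U_0^+$. By Proposition \ref{AsympProp}, $\Gamma_0=\partial U$ is a self-expander that is $C^2$-asymptotic to $\cC$. So $U=\Omega_-(\Gamma_0)$ and $\Gamma_-\preceq\Gamma_0\preceq\Gamma_+$.

Finally, by Item (2) of Proposition \ref{BallProp}, there are $p_j\in K_-$ and $q_j\in K_+$ with $u_j(p_j)>-\beta$ and $u_j(q_j)<\beta$. As $K_\pm$ are compact, we may assume that $p_j\to p\in K_-$ and $q_j\to q\in K_+$. Since $u_j\to-1$ locally uniformly outside $\overline U=U\cup\Gamma_0$, we have $p\in\overline U$. But $p\notin\overline{U_0^-}$, so $U\neq U_0^-$. Likewise $q\notin U$ while $q\in U_0^+$, so $U\neq U_0^+$. Therefore $\Gamma_0\neq\Gamma_\pm$.
\end{proof}

\begin{thebibliography}{99}

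\bibitem{Ama} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.

\bibitem{Bel} C. Bellettini, \emph{Generic existence of multiplicity-1 minmax minimal hypersurfaces via Allen--Cahn}, arXiv:2010.15788.

\bibitem{BW} J. Bernstein and L. Wang, \emph{A mountain-pass theorem for asymptotically conical self-expanders}, Peking Math. J. 5 (2022); arXiv:2003.13857.

\bibitem{BWEnt} J. Bernstein and L. Wang, \emph{Relative expander entropy in the presence of a two-sided obstacle and applications}, Adv. Math. 399 (2022).

\bibitem{BWCpt} J. Bernstein and L. Wang, \emph{Smooth compactness for spaces of asymptotically conical self-expanders of mean curvature flow}, Int. Math. Res. Not. (2021); arXiv:1804.09076.

\bibitem{DR} C. De Lellis and J. Ramic, \emph{Min-max theory for minimal hypersurfaces with boundary}, Ann. Inst. Fourier 68 (2018); arXiv:1611.00926.

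\bibitem{DT} C. De Lellis and D. Tasnady, \emph{The existence of embedded minimal hypersurfaces}, J. Differential Geom. 95 (2013), 355--388.

\bibitem{Dey} A. Dey, \emph{The Allen--Cahn equation on the complete Riemannian manifolds of finite volume}, arXiv:2101.07475.

\bibitem{Ding} Q. Ding, \emph{Minimal cones and self-expanding solutions for mean curvature flows}, Math. Ann. 376 (2020); arXiv:1503.02612.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Gua} M. A. M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. 108 (2018), 91--133.

\bibitem{GMN} M. A. M. Guaraco, F. C. Marques and A. Neves, \emph{Multiplicity one and strictly stable Allen--Cahn minimal hypersurfaces}, arXiv:1912.08997.

\bibitem{Hof} H. Hofer, \emph{Variational and topological methods in partially ordered Hilbert spaces}, Math. Ann. 261 (1982), 493--514.

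\bibitem{Hui} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{LW} S. Li and Z.-Q. Wang, \emph{Mountain pass theorem in order intervals and multiple solutions for semilinear elliptic Dirichlet problems}, J. Anal. Math. 81 (2000), 373--396.

\bibitem{LS} Z. Liu and J. Sun, \emph{Invariant sets of descending flow in critical point theory with applications to nonlinear differential equations}, J. Differential Equations 172 (2001), 257--299.

\bibitem{Mon} R. Montezuma, \emph{A mountain pass theorem for minimal hypersurfaces with fixed boundary}, arXiv:1802.04757.

\bibitem{Sim} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.

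\bibitem{Ton} Y. Tonegawa, \emph{Brakke's Mean Curvature Flow: An Introduction}, Springer, 2019.

\bibitem{TW} Y. Tonegawa and N. Wickramasekera, \emph{Stable phase interfaces in the van der Waals--Cahn--Hilliard theory}, J. Reine Angew. Math. 668 (2012), 191--210.

\bibitem{Wic} N. Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014), 843--1007.

\bibitem{Yao} J. Yao, \emph{A mountain-pass theorem in hyperbolic space and its application}, arXiv:2206.13145.

\end{thebibliography}

\end{document}
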